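\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{The sharp uniqueness threshold for singular\\ quasilinear convective systems in $\R^N$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uniqueness of positive entire solutions to sub-homogeneous quasilinear systems, with general weights, singular reactions, and convection terms, is shown to be governed by a sharp inequality between the coupling exponents and the decay at infinity. For instance, if $|\beta_1\beta_2|<(p-1)(q-1)$ then finite-energy $C^1$ solutions of $-\Delta_pu=a_1(x)v^{\beta_1}$, $-\Delta_qv=a_2(x)u^{\beta_2}$ are unique for all weights exactly when $|\beta_1\beta_2|\leq(p-1)^2(q-1)^2$. Beyond the threshold there may be a continuum of solutions. Coupling through the gradients can destroy uniqueness, however small the exponents are.
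\end{abstract}

\section{Introduction and main results}
This paper is about uniqueness for the system
\begin{equation}\label{prob}\tag{${\rm P}$}
\left\{
\begin{alignedat}{2}
-\Delta_{p_1}u_1&=f_1(x,u_1,u_2,\nabla u_1)\;\;&&\mbox{in }\R^N,\\
-\Delta_{p_2}u_2&=f_2(x,u_2,u_1,\nabla u_2)\;\;&&\mbox{in }\R^N,\\
u_1,u_2&>0&&\mbox{in }\R^N.
\end{alignedat}
\right.
\end{equation}
Here $1<p_1,p_2<N$, $\Delta_pu:={\rm div}(|\nabla u|^{p-2}\nabla u)$, and $f_i:\R^N\times(0,+\infty)^2\times\R^N\to[0,+\infty)$ are Carath\'eodory functions. We always let $i\in\{1,2\}$ and $j:=3-i$. The reactions to keep in mind are
\begin{equation}\label{model}
f_i(x,y,z,\xi)=a_i(x)y^{\alpha_i}z^{\beta_i}+b_i(x)|\xi|^{\gamma_i},\qquad a_i,b_i\geq0.
\end{equation}
Our setting has three traits:
\begin{itemize}
\item The exponents $\alpha_i,\beta_i$ may have either sign, and strong singularities are allowed.
\item The weights $a_1,a_2$ are unrelated, and nothing is assumed on their behavior at infinity.
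\item The convection terms need not be Lipschitz continuous in $\xi$, nor small on bounded sets.
\end{itemize}
Guarnotta, Marano, and Moussaoui \cite{GMM} proved existence for systems of this kind, extending the non-convective result of \cite{MMM}. The survey \cite[Sections 4.1 and 4.3]{GLM} lists uniqueness for singular quasilinear systems in the whole space as an open problem, and likewise multiplicity, even when $p_1=p_2=2$. We show that, in the sub-homogeneous range, a single inequality separates the two phenomena.

Let $\D^{1,p}_0(\R^N)$ be the completion of $C^\infty_0(\R^N)$ under the norm $\|\nabla u\|_{L^p}$, and let $X:=\D^{1,p_1}_0(\R^N)\times\D^{1,p_2}_0(\R^N)$. We say that a pair of positive functions $(u_1,u_2)\in C^1(\R^N)^2$
\begin{itemize}
\item[1)] is a \emph{solution} to \eqref{prob} if the right-hand sides belong to $L^1_{\rm loc}(\R^N)$ and the equations hold in the sense of distributions;
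\item[2)] \emph{vanishes at infinity} if $u_i(x)\to0$ as $|x|\to\infty$;
\item[3)] is \emph{of type} $(s_1,s_2)\in[0,+\infty)^2$ if, for some $C>0$,
\begin{equation}\label{type}
\min_{|x|\leq R}u_i(x)\leq CR^{-\frac{N-p_i}{p_i-1+s_i}}\qquad\forall\,R\geq1.
\end{equation}
\end{itemize}
For \eqref{model} with locally bounded weights, every locally bounded positive weak solution is of class $C^1$ \cite{DB}. Type $(0,0)$ corresponds to the decay of the fundamental solution. Every solution in $X$ is of type $(1,1)$; see Lemma \ref{typelemma}.

Our approach is the following. Once two solutions are known to have bounded quotients, a scaling argument in the spirit of Krasnosel'ski\u{\i} \cite{Kr} shows that they coincide. The difficulty is to bound the quotients, because general weights provide no asymptotic profile. Through Wolff potentials we prove that a discrepancy between the first components on a ball forces a discrepancy between the second ones on a larger ball, and vice versa (Lemmas \ref{local}--\ref{twofacts}). After two steps the logarithmic discrepancy is amplified by a fixed factor. The radii must therefore grow very fast, with the minima of the two components taking turns at staying almost constant. Condition \eqref{type} limits how long this can last (Lemma \ref{bounded}). When the limit is not strict enough, the same mechanism produces infinitely many solutions.

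For one sub-homogeneous equation without convection, uniqueness goes back to Brezis--Oswald \cite{BO} and D\'iaz--Sa\'a \cite{DS} in bounded domains, and to Brezis--Kamin \cite{BK} in $\R^N$. Cao--Verbitsky \cite{CV} and Phuc--Verbitsky \cite{PV} treated $-\Delta_pu=\sigma u^\alpha$ in $\R^N$ for general $\sigma$; no threshold other than $\alpha<p-1$ occurs there. Comparison principles for one equation with gradient terms can be found in \cite{LPR}. For singular systems in bounded domains, Krasnosel'ski\u{\i}'s argument was combined with boundary estimates in \cite{GHM,GST}. In the whole space, the closest works we know are that of Gambera--Guarnotta \cite{GG}, who obtained decay estimates and a D\'iaz--Sa\'a type result for non-convective singular systems, and that of da Silva--do \'O \cite{dSdO}, on existence and Wolff potential estimates for Lane--Emden systems.

Our hypotheses read as follows. They are understood for $x$ outside a fixed null set.
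\begin{itemize}
\item[$\underline{\rm H_1}$] There exist $\alpha_i<p_i-1$, $\beta_i\in\R$, and $\gamma_i\in[0,p_i-1)$ such that
$$f_i(x,ty,\tau z,\lambda\xi)\leq\max\left\{t^{\alpha_i}e^{|\beta_i\log\tau|},\lambda^{\gamma_i}\right\}f_i(x,y,z,\xi)$$
whenever $t,\lambda\geq1$ and $\tau>0$. Moreover,
\begin{equation}\label{theta}
\theta:=\frac{|\beta_1\beta_2|}{(p_1-1-\alpha_1)(p_2-1-\alpha_2)}<1.
\end{equation}
\item[$\underline{\rm H_2}$] Given a compact set $K\subseteq\R^N\times(0,+\infty)^2\times\R^N$ and $\epsilon>0$, there is $\delta>0$ such that
$$f_i(x,y,z,\xi')\leq(1+\epsilon)f_i(x,y,z,\xi)\quad\mbox{if }(x,y,z,\xi)\in K,\;|\xi'-\xi|\leq\delta.$$
\item[$\underline{\rm H_3}$] There exist $C_0,\epsilon_0,R_0>0$ such that, for $|x|\geq R_0$ and all $y,z,\xi,\xi'$,
$$f_i(x,y,z,\xi)\leq C_0\left(f_i(x,y,z,\xi')+|x|^{-N-\epsilon_0}+|x|^{-1-\epsilon_0}|\xi|^{p_i-1}\right).$$
\end{itemize}
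Conditions ${\rm H_2}$--${\rm H_3}$ hold automatically when $f_i$ does not depend on $\xi$.

\begin{ex}\label{example}
The functions \eqref{model} fulfill ${\rm H_1}$ if their exponents are as stated there. They fulfill ${\rm H_2}$ if on every ball $b_i\leq Ca_i$ for some $C$. By Young's inequality, ${\rm H_3}$ holds if
\begin{equation}\label{bdecay}
b_i(x)\leq C(1+|x|)^{-n_i}\quad\mbox{for some}\quad n_i>N-\gamma_i\frac{N-1}{p_i-1}.
\end{equation}
\end{ex}

The first two theorems are the main results.

\begin{thm}\label{main}
Assume ${\rm H_1}$--${\rm H_3}$, and let $s_1,s_2\geq0$ satisfy
\begin{equation}\label{threshold}
\theta s_1s_2\leq(p_1-1)(p_2-1).
\end{equation}
Then \eqref{prob} has at most one solution of type $(s_1,s_2)$ that vanishes at infinity. If $f_1,f_2$ do not depend on $\xi$, it also has at most one solution of type $(s_1,s_2)$ in $X$.
\end{thm}

\begin{thm}\label{sharp}
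Let $\alpha_i<p_i-1$ and $\beta_i\in\R$ satisfy \eqref{theta}, and let $s_1,s_2\geq0$ violate \eqref{threshold}. Then there are positive radial weights $a_1,a_2\in C^\infty(\R^N)$ such that
\begin{equation}\label{power}
-\Delta_{p_i}u_i=a_i(x)u_i^{\alpha_i}u_j^{\beta_i}\quad\mbox{in }\R^N,\quad i=1,2,
\end{equation}
has a continuum of radial solutions of type $(s_1,s_2)$, all vanishing at infinity. If $s_1=s_2=1$, they belong to $X$.
\end{thm}

In particular, even for $p_1=p_2=2$, any $\theta\in(0,1)$ is compatible with infinitely many solutions vanishing at infinity. So the Brezis--Kamin theorem does not extend to systems. The choice $s_1=s_2=1$ settles the energy space.

\begin{cor}\label{energy}
Let $\alpha_i<p_i-1$ and $\theta<1$. System \eqref{power} has at most one solution in $X$ for every pair of non-negative weights if and only if $\theta\leq(p_1-1)(p_2-1)$. When $\alpha_1=\alpha_2=0$, this reads
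$$|\beta_1\beta_2|\leq(p_1-1)^2(p_2-1)^2.$$
\end{cor}

The integrable weights of \cite{GMM} always fall on the side of uniqueness. We recall that the assumptions made there include, in our notation, $-1<\alpha_i\leq0\leq\beta_i<p_j-1$, $0\leq\gamma_i<p_i-1$, and $a_i\in L^1(\R^N)\cap L^{\zeta_i}(\R^N)\cap L^{\zeta_i'}_{\rm loc}(\R^N)$ for some $\zeta_i>N$ and $\zeta_i'>Np_i/(p_i-1)$.

\begin{cor}\label{source}
Let the reactions \eqref{model} satisfy the assumptions of the existence result \cite[Theorem 1.3]{GMM}, with weights $a_i$. Suppose that $b_i\leq Ca_i$ and that \eqref{bdecay} holds. Then \eqref{prob} has exactly one positive weak solution in $X$.
\end{cor}

In \cite{GMM} each reaction may also depend on the gradient of the other unknown. This has to be excluded from \eqref{prob}, even when $\theta=0$.

\begin{thm}\label{cross}
Let $1<p,q<N$ and $\beta,\delta>0$. There exist continuous weights $0<a_i\leq Ce^{-|x|}$, and a continuous compactly supported $b\geq0$, such that
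\begin{equation}\label{crosssys}
-\Delta_pu=a_1(x)+b(x)|\nabla v|^\delta,\qquad-\Delta_qv=a_2(x)u^\beta\qquad\mbox{in }\R^N
\end{equation}
has two different finite-energy solutions of type $(0,0)$ that vanish at infinity.
\end{thm}

\section{Preliminaries}
We write $B(x,r)$ for an open ball, $B_r:=B(0,r)$, and $\one_E$ for the characteristic function of $E$. Densities are identified with measures. The letters $c,C$ denote positive constants, and $A\approx B$ means $cA\leq B\leq CA$.

In this section $1<p<N$ is fixed, and
$$\kappa:=\frac{N-p}{p-1},\qquad\Gamma(x):=(1+|x|)^{-\kappa}.$$
Let $\Sp$ be the set of positive continuous $u\in W^{1,p}_{\rm loc}(\R^N)$ such that $\inf u=0$ and $\mu_u:=-\Delta_pu$ is a non-negative measure. Put $m_u(R):=\min_{\overline B_R}u$. The Wolff potential of a measure $\mu\geq0$ is
$$\W\mu(x):=\int_0^\infty\left(\frac{\mu(B(x,t))}{t^{N-p}}\right)^{\frac1{p-1}}\frac{{\rm d}t}{t}.$$
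It is monotone and homogeneous of degree $1/(p-1)$, and $\W(\mu+\nu)\leq C(\W\mu+\W\nu)$. We shall use four known facts. The first three concern $u\in\Sp$.
\begin{itemize}
\item[(F1)] $u\approx\W\mu_u$ in $\R^N$, with constants depending only on $N,p$. This is the theorem of Kilpel\"ainen and Mal\'y \cite[Corollary 4.13]{KM}.
\item[(F2)] The function $m_u$ is continuous, non-increasing, and tends to zero, while $R^\kappa m_u(R)$ is non-decreasing. Indeed, comparison with the fundamental solution gives $u(x)\geq m_u(R)(R/|x|)^\kappa$ for $|x|\geq R$. In particular, $u\geq c\Gamma$.
\item[(F3)] On every ball $B$ of radius $t$,
$$\int_B|\nabla u|^{p-1}{\rm d}x\leq C(N,p)\,t^{N-p+1}\Big(\min_{\overline B}u\Big)^{p-1}.$$
This is the usual consequence of the Caccioppoli and weak Harnack inequalities for supersolutions \cite[Chapter 3]{HKM}.
\item[(F4)] Let $u,w\in C^1(\R^N)$ have locally integrable $p$-Laplacians, and let $h\in\R$. If $\{u-w>h\}$ is bounded and $-\Delta_pu\leq-\Delta_pw$ a.e. on this set, then the set is empty. It suffices to test with $(u-w-h)^+$.
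\end{itemize}
Part (ii) of the next lemma is a lower bound of Brezis--Kamin type; cf. \cite{BK,CV}.

\begin{lemma}\label{wolff}
Let $u,w\in\Sp$. With constants independent of $u,w$, one has:
\begin{itemize}
\item[{\rm(i)}] $\W(\one_{\{u<w\}}\mu_u)\leq Cw$. This is also true when $w$ is a positive constant.
\item[{\rm(ii)}] $\W(w^{-\alpha}\mu_w)\leq Cw^{1-\frac{\alpha}{p-1}}$ for $0\leq\alpha<p-1$.
\item[{\rm(iii)}] If $0<r<r'\leq\rho$ then
$$\W(\one_{\R^N\setminus B_{r'}}\mu_u)\leq C\left(\frac{\rho}{r'-r}\right)^\kappa m_u(\rho)\quad\mbox{in }\overline B_r.$$
\end{itemize}
\end{lemma}
\begin{proof}
The function $\min\{u,w\}$ lies in $\Sp$, and its measure agrees with $\mu_u$ on the open set $\{u<w\}$. Thus (F1) gives (i). If $a:=\alpha/(p-1)$ then
$$-\Delta_pw^{1-a}=(1-a)^{p-1}\left(w^{-\alpha}\mu_w+\alpha w^{-\alpha-1}|\nabla w|^p\right),$$
and (ii) follows from (F1) applied to $w^{1-a}$.

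For (iii), let $x\in\overline B_r$ and choose $y\in\overline B_\rho$ with $u(y)=m_u(\rho)$. Only radii $t>r'-r$ contribute to the potential at $x$. For these, $B(x,t)\subseteq B(y,kt)$ with $k:=3\rho/(r'-r)$. After a change of variable, the potential is at most $k^\kappa\W\mu_u(y)\leq Ck^\kappa m_u(\rho)$.
\end{proof}

The following estimate allows us to absorb convection terms.

\begin{lemma}\label{conv}
Let $u\in\Sp$ and $C_0,\epsilon_0,\delta>0$. For every sufficiently large $R$, the measure
\begin{equation}\label{eta}
\eta:=\one_{B_R}\mu_u+C_0\one_{\R^N\setminus B_R}\left(|y|^{-N-\epsilon_0}+|y|^{-1-\epsilon_0}|\nabla u|^{p-1}\right)
\end{equation}
satisfies $\W\eta\leq C\Gamma+\delta u$ with some $C>0$.
\end{lemma}
\begin{proof}
We may suppose $R\geq1$ and $\epsilon_0<N-p$. The potential of $\one_{B_R}\mu_u$ is locally bounded by (F1), and this measure has compact support. So the potential is at most $C\Gamma$. The same bound holds for the second term, which has finite mass and density at most $C(1+|y|)^{-N}$. It remains to prove that $\nu:=\one_{\R^N\setminus B_R}|y|^{-1-\epsilon_0}|\nabla u|^{p-1}$ fulfills
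\begin{equation}\label{drift}
\W\nu\leq CR^{-\frac{\epsilon_0}{p-1}}u,
\end{equation}
with $C$ independent of $R$.

Fix $x$ and put $d:=\max\{|x|,R\}$. If $t\leq d/4$ then $|y|\geq3d/4$ on $B(x,t)\setminus B_R$, and (F3) yields
\begin{equation}\label{small}
\nu(B(x,t))\leq Cd^{-1-\epsilon_0}t^{N-p+1}u(x)^{p-1}.
\end{equation}
If $t>d/4$ then $B(x,t)\subseteq B_{5t}$. Since $m_u(d)\leq u(x)$, (F2) gives $m_u(r)\leq\max\{1,(d/r)^\kappa\}u(x)$ for all $r>0$. By (F3),
$$\nu(B_r\setminus B_{r/2})\leq Cr^{N-p-\epsilon_0}m_u(r)^{p-1}\leq C\left(d^{N-p}r^{-\epsilon_0}+r^{N-p-\epsilon_0}\right)u(x)^{p-1}.$$
Summing over $r=2^kR\leq10t$, $k\geq1$, we get
\begin{equation}\label{large}
\nu(B(x,t))\leq C\left(d^{N-p}R^{-\epsilon_0}+t^{N-p-\epsilon_0}\right)u(x)^{p-1}.
\end{equation}
Inserting \eqref{small}--\eqref{large} in the definition of $\W\nu(x)$ proves \eqref{drift}.
\end{proof}

Suppose $u\in\Sp\cap C^1(\R^N)\cap\D^{1,p}_0(\R^N)$. Then every non-negative, locally Lipschitz $\phi\in\D^{1,p}_0(\R^N)$ is an admissible test function for $-\Delta_pu=\mu_u$. This follows by multiplying $\phi$ by cut-off functions and using monotone convergence, as in \cite[Lemma 4.2]{GMM}.

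\begin{lemma}\label{typelemma}
Let $u$ be as above. If $\int u^s{\rm d}\mu_u<\infty$ for some $s\in[0,1]$, then $m_u(R)\leq CR^{-\frac{N-p}{p-1+s}}$ for all $R>0$. The assumption always holds with $s=1$.
\end{lemma}
\begin{proof}
Put $k:=m_u(R)$ and test with $\min\{u,k\}$, which equals $k$ on $B_R$ and does not exceed $k^{1-s}u^s$. By Sobolev's inequality,
$$ck^pR^{N-p}\leq\int_{\R^N}|\nabla\min\{u,k\}|^p{\rm d}x\leq k^{1-s}\int_{\R^N}u^s{\rm d}\mu_u.$$
For the last assertion, test with $u$.
\end{proof}

\section{Comparing two solutions}
\emph{In this section the assumptions of Theorem \ref{main} are in force, and $(u_1,u_2)$, $(w_1,w_2)$ are two solutions of type $(s_1,s_2)$.} Thus $u_i,w_i\in\mathcal{S}_{p_i}$. Constants may depend on these solutions, but never on radii.

Hypothesis ${\rm H_1}$ persists when $|\beta_i|$ is increased. Replacing a vanishing $\beta_i$ by a small positive number, we may therefore assume $\theta>0$, without affecting \eqref{theta} or \eqref{threshold}. Set
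$$\kappa_i:=\frac{N-p_i}{p_i-1},\qquad\theta_i:=\frac{|\beta_i|}{p_i-1-\alpha_i},\qquad L_i(R):=\max_{\overline B_R}\left|\log\frac{u_i}{w_i}\right|,$$
so that $\theta=\theta_1\theta_2$.

\subsection{A local estimate}
\begin{lemma}\label{local}
There is $C_*>0$ such that, whenever $0<r<\rho$,
\begin{equation}\label{localest}
u_i\leq C_*\left(\frac{\rho}{\rho-r}\right)^{\kappa_i}\left(e^{\theta_iL_j(\rho)}w_i+m_{u_i}(\rho)\right)\quad\mbox{in }\overline B_r.
\end{equation}
The same holds with the two solutions interchanged.
\end{lemma}
\begin{proof}
Write $p:=p_i$, $\kappa:=\kappa_i$, $\alpha:=\max\{\alpha_i,0\}$, $a:=\alpha/(p-1)<1$, and
$$u:=u_i,\qquad\lambda:=e^{\theta_iL_j(\rho)}\geq1,\qquad w:=\lambda w_i,\qquad M:=m_u(\rho).$$
On $B_\rho\cap\{u\geq w\}$ we apply ${\rm H_1}$ with $t=u/w_i\geq1$, $\tau=u_j/w_j$, and no scaling of the gradient. Since $e^{|\beta_i|L_j(\rho)}=\lambda^{p-1-\alpha_i}$, we obtain
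$$f_i(\cdot,u,u_j,\nabla w_i)\leq\max\{(u/w)^{\alpha_i}\lambda^{p-1},1\}\,\mu_{w_i}\leq(u/w)^\alpha\mu_w.$$
Let $\eta$ be the measure \eqref{eta}, with $R\geq R_0$. By ${\rm H_3}$,
$$\mu_u\leq C_0(u/w)^\alpha\mu_w+\eta\quad\mbox{on }B_\rho\cap\{u\geq w\}.$$
Define $H(r):=\max_{\overline B_r}u/(w+M)$. For $r<r'\leq\rho$ it follows that, in the whole space,
$$\mu_u\leq\one_{\{u<w\}}\mu_u+CH(r')^\alpha\left(1+M^\alpha w^{-\alpha}\right)\mu_w+\eta+\one_{\R^N\setminus B_{r'}}\mu_u.$$
Now use (F1), Lemma \ref{wolff}, and Lemma \ref{conv} with a small $\delta=\delta(N,p)$. The latter fixes $R$, independently of $r,r',\rho$. In $\overline B_r$ we get
$$u\leq Cw+CH(r')^a\left(w+M^aw^{1-a}\right)+C\Gamma+\frac u2+C\left(\frac{\rho}{r'-r}\right)^\kappa M.$$
Since $M^aw^{1-a}\leq w+M$ and $\Gamma\leq Cw_i\leq Cw$, Young's inequality gives
$$H(r)\leq CH(r')^a+C\left(\frac{\rho}{r'-r}\right)^\kappa\leq\frac12H(r')+C\left(\frac{\rho}{r'-r}\right)^\kappa.$$
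The function $H$ is bounded on $(0,\rho]$. The standard iteration lemma \cite[Lemma 6.1]{Gi} yields $H(r)\leq C(\rho/(\rho-r))^\kappa$, which is \eqref{localest}.
\end{proof}

\subsection{Boundedness of the quotients}
We pass to the variable $t=\log R$. Put $\vartheta:=\sqrt\theta\in(0,1)$ and
\begin{gather*}
\ell_i(t):=\frac{L_i(e^t)}{\sqrt{\theta_i}},\qquad g_i(t):=\frac1{\sqrt{\theta_i}}\left|\log\frac{m_{u_i}(e^t)}{m_{w_i}(e^t)}\right|,\\
A_i(t):=-\log\max\{m_{u_i}(e^t),m_{w_i}(e^t)\}.
\end{gather*}
Also let $\ell:=\max\{\ell_1,\ell_2\}$ and $g:=\max\{g_1,g_2\}$. Clearly, $\ell_i$ is non-decreasing and $g_i\leq\ell_i$. By (F2), the functions $A_i$ and
$$A_i+\sqrt{\theta_i}\,g_i=-\log\min\{m_{u_i}(e^t),m_{w_i}(e^t)\}$$
are non-decreasing and $\kappa_i$-Lipschitz, and they tend to $+\infty$. Hence, for $t\leq t'$,
\begin{equation}\label{gvar}
\sqrt{\theta_i}\,\big(g_i(t')-g_i(t)\big)\leq\kappa_i(t'-t)-\big(A_i(t')-A_i(t)\big)\leq\kappa_i(t'-t).
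\end{equation}
Fix $J$ so large that $J\geq\kappa_i\log2$ and $2^{\kappa_i}C_*e^{-J}\leq1/2$ for $i=1,2$. Let $T_i(t)$ be the first time $t'>t$ at which $A_i(t')=A_i(t)+J$.

\begin{lemma}\label{twofacts}
For every $t\in\R$ one has
\begin{align}
\ell(t)&\leq g(t)+C,\label{facta}\\
\ell_i(t)&\leq\vartheta\,\ell_j(T_i(t))+C.\label{factb}
\end{align}
\end{lemma}
\begin{proof}
Put $\tau_n:=t+1-2^{-n}$ for $n\geq0$. Apply Lemma \ref{local} with $r=e^{\tau_n}$ and $\rho=e^{\tau_{n+1}}$, so that $\rho/(\rho-r)\leq C2^n$. Divide \eqref{localest} by $w_i$, which is at least $m_{w_i}(\rho)$, and do the same with the solutions interchanged. Taking logarithms, and observing that $g(\tau_{n+1})\leq g(t)+C$ by \eqref{gvar}, we obtain
$$\ell(\tau_n)\leq\max\{\vartheta\,\ell(\tau_{n+1}),g(t)\}+C(n+1).$$
Thus the bounded sequence $x_n:=(\ell(\tau_n)-g(t))^+$ satisfies $x_n\leq\vartheta x_{n+1}+C(n+1)$. Iteration gives $x_0\leq C$, namely \eqref{facta}.

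Next take $r:=e^t$ and $\rho:=e^{T_i(t)}$. Since $A_i$ is $\kappa_i$-Lipschitz, $\rho\geq2r$. Let $x\in\overline B_r$ and suppose, for instance, that $u_i(x)\geq w_i(x)$. Then $u_i(x)\geq e^{-A_i(t)}$, whence
$$m_{u_i}(\rho)\leq e^{-A_i(t)-J}\leq e^{-J}u_i(x).$$
By the choice of $J$, the last term in \eqref{localest} can be absorbed on the left. This leaves $u_i(x)\leq Ce^{\theta_iL_j(\rho)}w_i(x)$, and \eqref{factb} follows.
\end{proof}

The next lemma is the only place where \eqref{threshold} is needed.

\begin{lemma}\label{bounded}
The functions $\log(u_1/w_1)$ and $\log(u_2/w_2)$ are bounded in $\R^N$.
\end{lemma}
\begin{proof}
Thanks to \eqref{threshold}, we can choose $d_1,d_2>0$ with
$$d_i\geq\frac{s_i}{p_i-1},\qquad d_1d_2=\frac1\theta.$$
By \eqref{type}, there is a constant $C_1$ such that
$$E_i(t):=\frac{1+d_i}{\kappa_i}A_i(t)-t+C_1\geq0\qquad\forall\,t\geq0.$$
With $c_i:=(1+d_i)J/\kappa_i$, the definition of $T_i$ gives
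\begin{equation}\label{spend}
T_i(t)-t=E_i(t)-E_i(T_i(t))+c_i\leq E_i(t)+c_i\qquad\forall\,t\geq0.
\end{equation}
Using in turn \eqref{factb}, \eqref{facta}, \eqref{gvar}, and \eqref{spend}, we find
\begin{equation}\label{factc}
\ell_i(t)\leq\vartheta g(T_i(t))+C\leq\vartheta\,\ell(t)+C(1+E_i(t))\qquad\forall\,t\geq0.
\end{equation}
Pick $t_0\geq0$ and $i_0\in\{1,2\}$, and define recursively
$$t_{k+1}:=T_{i_k}(t_k),\qquad i_{k+1}:=3-i_k.$$
When $k$ is fixed, we write $i:=i_k$ and $j:=i_{k+1}$. Set
\begin{gather*}
F_k:=E_i(t_k),\qquad Q_k:=E_j(t_k),\\
D_k:=\frac{1+d_j}{\kappa_j}\Big[\kappa_j(t_{k+1}-t_k)-\big(A_j(t_{k+1})-A_j(t_k)\big)\Big].
\end{gather*}
These numbers are non-negative. Notice that $F_{k+1}=E_j(t_{k+1})$ and $Q_{k+1}=E_i(t_{k+1})$.
\vskip2pt
\noindent\emph{Claim 1.} $\vartheta^k(Q_k+D_k)\to0$.
\vskip2pt
\noindent By the definition of $E_j$ and by \eqref{spend},
$$F_{k+1}=Q_k+d_j(t_{k+1}-t_k)-D_k,\qquad t_{k+1}-t_k=F_k-Q_{k+1}+c_i.$$
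Let $S_k:=F_k+Q_k/d_{i_{k+1}}\geq0$. As $1/d_i=\theta d_j$, we have $S_{k+1}=F_{k+1}+\theta d_jQ_{k+1}$, and the previous identities combine into
$$S_{k+1}+(1-\theta)d_jQ_{k+1}+D_k=d_j(S_k+c_i).$$
Put $\pi_0:=1$ and $\pi_k:=d_{i_1}\cdots d_{i_k}$, so that $\pi_k\approx\vartheta^{-k}$. Dividing by $\pi_{k+1}$ and summing, we get
$$\sum_{k=0}^\infty\frac{(1-\theta)d_{i_{k+1}}Q_{k+1}+D_k}{\pi_{k+1}}\leq S_0+\sum_{k=0}^\infty\frac{c_{i_k}}{\pi_k}<\infty.$$
This proves the claim.
\vskip2pt
\noindent\emph{Claim 2.} $\vartheta^k\ell(t_k)\to0$.
\vskip2pt
\noindent Inequality \eqref{factc} at $t_{k+1}$ gives
$$g_i(t_{k+1})\leq\ell_i(t_{k+1})\leq\vartheta\,\ell(t_{k+1})+C(1+Q_{k+1}).$$
For the other index, use \eqref{gvar} and then \eqref{factc} at $t_k$:
$$g_j(t_{k+1})\leq\ell_j(t_k)+CD_k\leq\vartheta\,\ell(t_k)+C(1+Q_k+D_k).$$
Since $\ell$ is non-decreasing, \eqref{facta} now yields
$$(1-\vartheta)\,\ell(t_{k+1})\leq C(1+Q_k+Q_{k+1}+D_k),$$
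and Claim 1 applies.
\vskip2pt
Finally, iterating \eqref{factb} gives
$$\ell_{i_0}(t_0)\leq\vartheta^k\ell(t_k)+\frac{C}{1-\vartheta},$$
where $C$ does not depend on $k$, $t_0$, or $i_0$. Let $k\to\infty$ and use Claim 2.
\end{proof}

\section{Proof of the uniqueness results}
\noindent\emph{Proof of Theorem \ref{main}.}
Consider two solutions as in the statement. By Lemma \ref{bounded},
$$\Lambda_i:=\sup_{\R^N}|\log(u_i/w_i)|<\infty.$$
We show that $\Lambda_i\leq\theta_i\Lambda_j$ for $i=1,2$. Since $\theta_1\theta_2<1$, this forces $\Lambda_1=\Lambda_2=0$.

Suppose instead that $\Lambda_i>\theta_i\Lambda_j$. After interchanging the solutions if necessary, $T:=\sup(u_i/w_i)=e^{\Lambda_i}$. Then $T>1$ and $T^{\alpha_i}e^{|\beta_i|\Lambda_j}<T^{p_i-1}$. So we can fix $\lambda\in(1,T)$, close to $T$, such that
$$k:=\max\left\{\lambda^{\alpha_i}e^{|\beta_i|\Lambda_j},\,T^{\alpha_i}e^{|\beta_i|\Lambda_j},\,\lambda^{\gamma_i}\right\}<\lambda^{p_i-1}.$$
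Put $z:=u_i-\lambda w_i$. On the non-empty set $\{z>0\}$ one has $\lambda<u_i/w_i\leq T$. Hence ${\rm H_1}$ gives
\begin{equation}\label{strict}
f_i(\cdot,u_i,u_j,\lambda\nabla w_i)\leq k\,\mu_{w_i}\quad\mbox{a.e. in }\{z>0\}.
\end{equation}

Assume first that the solutions vanish at infinity. Then $z$ attains a maximum $z^*>0$. The sets $\{z\geq h\}$, $0<h<z^*$, are compact, and they decrease as $h\uparrow z^*$ to $\{z=z^*\}$, where $\nabla z=0$. Thus $\max_{\{z\geq h\}}|\nabla u_i-\lambda\nabla w_i|\to0$. If $h$ is close to $z^*$, then ${\rm H_2}$ and \eqref{strict} imply
$$-\Delta_{p_i}u_i\leq\frac{\lambda^{p_i-1}}{k}f_i(\cdot,u_i,u_j,\lambda\nabla w_i)\leq-\Delta_{p_i}(\lambda w_i)\quad\mbox{a.e. in }\{z>h\}.$$
This contradicts (F4).

Assume next that the reactions do not depend on $\xi$ and that the solutions lie in $X$. Then \eqref{strict} itself gives $-\Delta_{p_i}u_i\leq-\Delta_{p_i}(\lambda w_i)$ in $\{z>0\}$. Testing with $z^+\in\D^{1,p_i}_0(\R^N)$ and using strict monotonicity of the $p_i$-Laplacian, we get $z^+=0$, again a contradiction.\qed

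\medskip
\noindent\emph{Proof of Corollary \ref{source}.}
Existence is \cite[Theorem 1.3]{GMM}. Let $(u_1,u_2)\in X$ be any positive weak solution. By \cite[Lemmas 3.7--3.8]{GMM}, its components are bounded, and locally bounded away from zero. They are therefore of class $C^1$ by \cite{DB}. Since $b_i\in L^1(\R^N)\cap L^\infty(\R^N)$,
$$\int_{\R^N}u_i^{|\alpha_i|}{\rm d}\mu_{u_i}\leq C\int_{\R^N}\left[a_i+b_i\left(1+|\nabla u_i|^{p_i}\right)\right]{\rm d}x<\infty.$$
By Lemma \ref{typelemma}, the solution is of type $(|\alpha_1|,|\alpha_2|)$.

Let us check that it vanishes at infinity. Given $k>0$, on $\{u_i\geq k\}$ we have $\mu_{u_i}\leq C_ka_i+\eta$, where $\eta$ is as in \eqref{eta}; here \eqref{bdecay} and Young's inequality are used. From (F1), Lemma \ref{wolff}(i), and Lemma \ref{conv}, all with $p=p_i$, it follows that
$$u_i\leq Ck+C_k\W a_i+C\Gamma,$$
with $C$ independent of $k$. As $a_i\in L^1(\R^N)\cap L^{\zeta_i}(\R^N)$, the mass $a_i(B(x,t))$ is at most $C\min\{1,t^{N-N/\zeta_i}\}$, and for fixed $t$ it tends to zero as $|x|\to\infty$. Dominated convergence gives $\W a_i(x)\to0$. Since $k$ is arbitrary, $u_i(x)\to0$.

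Finally, $\beta_1\beta_2<(p_1-1)(p_2-1)$ and $\alpha_i\leq0$ imply both $\theta<1$ and
$$\theta|\alpha_1\alpha_2|\leq\beta_1\beta_2<(p_1-1)(p_2-1).$$
By Example \ref{example}, Theorem \ref{main} applies.\qed

\section{Proof of the non-uniqueness results}
\subsection{Beyond the threshold}
\noindent\emph{Proof of Theorem \ref{sharp}.}
Keep the notation $\kappa_i,\theta_i$, and put $d_i:=s_i/(p_i-1)$. By assumption, $\theta>0$ and $1<\Lambda:=1/\theta<d_1d_2$.
\vskip2pt
\noindent\emph{Step 1: radii and heights.} We have
$$\Lambda-\left(1+\frac{\Lambda-1}{1+d_1}\right)\left(1+\frac{\Lambda-1}{1+d_2}\right)=\frac{(\Lambda-1)(d_1d_2-\Lambda)}{(1+d_1)(1+d_2)}>0.$$
Hence there are numbers $\sigma_i',\sigma_i,\lambda_i$ such that
\begin{equation}\label{choice}
\frac1{1+d_i}<\sigma_i'<\sigma_i<1,\qquad\lambda_i>1+\sigma_i(\Lambda-1),\qquad\lambda_1\lambda_2=\Lambda.
\end{equation}
Let $i(k):=1$ for odd $k\geq1$, and $i(k):=2$ for even $k$. Take $t_1>0$ and $z_1:=1$. With $i=i(k)$, define
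\begin{gather*}
t_{k+1}:=\lambda_it_k,\qquad z_{k+1}:=\frac{p_i-1-\alpha_i}{\beta_i}z_k,\\
R_k:=e^{t_k},\qquad h_k:=\exp(-\sigma_i\kappa_it_k+\tau z_k),
\end{gather*}
where $\tau$ is a real parameter. Both $t_k$ and $|z_k|$ are multiplied by $\Lambda$ every two steps, so $|z_k|\approx t_k$. By \eqref{choice}, we can fix a large $t_1$, and then a small $\tau_0>0$, so that $R_{k+1}\geq4R_k$ and
\begin{equation}\label{heights}
h_{k+2}\leq\frac{h_k}2,\qquad h_k\left(\frac{R_k}{R_{k+1}}\right)^{\kappa_i}\leq\frac{h_{k+2}}2,\qquad h_k\leq R_k^{-\sigma_i'\kappa_i}
\end{equation}
for all $k$, with $i=i(k)$, and all $|\tau|\leq\tau_0$. In particular, $h_{k+2}R_{k+2}^{\kappa_i}\geq2h_kR_k^{\kappa_i}$.

Consider the profiles
$$\Phi_i(r):=\sup_{i(k)=i}h_k\min\{1,(R_k/r)^{\kappa_i}\}.$$
They equal $h_i$ on $[0,R_i]$, while
$$\Phi_i(r)=\max\{h_k(R_k/r)^{\kappa_i},h_{k+2}\}\quad\mbox{if }i(k)=i,\;R_k\leq r\leq R_{k+2}.$$
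From \eqref{heights} we infer $c(1+r)^{-\kappa_i}\leq\Phi_i(r)\leq C(1+r)^{-\sigma_i'\kappa_i}$, as well as
\begin{equation}\label{onshell}
\Phi_{i(k)}\approx h_k\quad\mbox{and}\quad\Phi_{i(k+1)}=h_{k+1}\quad\mbox{on }[R_k,2R_k].
\end{equation}
Here and below, constants are independent of $k$ and $r$.
\vskip2pt
\noindent\emph{Step 2: weights.} Fix a non-negative, non-zero $\chi\in C_0^\infty((1,2))$ and set
$$a_i(x):=e^{-|x|^2}+\sum_{i(k)=i}h_k^{p_i-1-\alpha_i}h_{k+1}^{-\beta_i}R_k^{-p_i}\chi(|x|/R_k).$$
By the definition of $z_{k+1}$, \emph{these weights do not depend on $\tau$.} For a continuous radial density $\mu\geq0$, let
$$K_i\mu(r):=\int_r^\infty\left(\int_0^\rho\mu(s)s^{N-1}{\rm d}s\right)^{\frac1{p_i-1}}\frac{{\rm d}\rho}{\rho^{\kappa_i+1}}.$$
When finite, this is a $C^1$ solution of $-\Delta_{p_i}u=\mu$ that vanishes at infinity. Put $\mu_i:=a_i\Phi_i^{\alpha_i}\Phi_j^{\beta_i}$ and $U_i:=K_i\mu_i$.

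The Gaussian part of $a_i$ contributes a finite mass to $\mu_i$. By \eqref{onshell}, the $k$-th term contributes a mass comparable to $(h_kR_k^{\kappa_i})^{p_i-1}$, located in $R_k<|x|<2R_k$. These masses grow at least geometrically. So, for $i(k)=i$, the quantity $\mu_i(B_\rho)^{1/(p_i-1)}$ is at most $Ch_kR_k^{\kappa_i}$ when $\rho\leq R_{k+2}$, and at least $ch_kR_k^{\kappa_i}$ when $\rho\geq2R_k$. The second bound gives $U_i\geq c\Phi_i$. The first one gives
$$U_i(r)\leq Ch_k(R_k/r)^{\kappa_i}+C\sum_{l\geq1}h_{k+2l}\leq C\Phi_i(r)\quad\mbox{on }[R_k,R_{k+2}].$$
Consequently, $U_i\approx\Phi_i$ on $[0,+\infty)$, and
\begin{equation}\label{approxsol}
a_iU_i^{\alpha_i}U_j^{\beta_i}\approx\mu_i=-\Delta_{p_i}U_i.
\end{equation}
\noindent\emph{Step 3: a solution for each $\tau$.} Since $\theta_1\theta_2<1$, there are $e_1,e_2>0$ with $e_i>\theta_ie_j$, that is, $\alpha_ie_i+|\beta_i|e_j<(p_i-1)e_i$. Put $\underline u_i:=M^{-e_i}U_i$ and $\overline u_i:=M^{e_i}U_i$. For large $M$, \eqref{approxsol} yields
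\begin{equation}\label{trap}
-\Delta_{p_i}\underline u_i\leq a_i\underline u_i^{\alpha_i}z^{\beta_i},\qquad-\Delta_{p_i}\overline u_i\geq a_i\overline u_i^{\alpha_i}z^{\beta_i}\qquad\mbox{if }\underline u_j\leq z\leq\overline u_j.
\end{equation}
Given $(u_1,u_2)\in C([0,+\infty))^2$, let $\hat u_i:=\min\{\max\{u_i,\underline u_i\},\overline u_i\}$, and consider the map with components $K_i(a_i\hat u_i^{\alpha_i}\hat u_j^{\beta_i})$. The densities involved are comparable to $\mu_i$, uniformly in $(u_1,u_2)$. Thus the components are bounded by $CU_i$, and their derivatives by $C|U_i'|$. In the topology of locally uniform convergence, the map is continuous by dominated convergence, and its range is relatively compact by Ascoli's theorem. The Schauder--Tychonoff theorem provides a fixed point $(u_1^\tau,u_2^\tau)$.

By \eqref{trap} and (F4), the sets $\{u_i^\tau-\overline u_i>h\}$ and $\{\underline u_i-u_i^\tau>h\}$ are empty for every $h>0$. Hence the truncations are inactive, $(u_1^\tau,u_2^\tau)$ solves \eqref{power}, and $u_i^\tau\approx\Phi_i$.
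\vskip2pt
\noindent\emph{Step 4: conclusion.} We have $u_i^\tau\leq C(1+r)^{-\sigma_i'\kappa_i}$, with
$$\sigma_i'\kappa_i>\frac{\kappa_i}{1+d_i}=\frac{N-p_i}{p_i-1+s_i}.$$
So the solution is of type $(s_1,s_2)$ and vanishes at infinity. As $u_i^\tau$ is radially decreasing, (F2) gives $|\nabla u_i^\tau|\leq\kappa_iu_i^\tau/r$. If $s_i=1$ then $\sigma_i'\kappa_i>(N-p_i)/p_i$, and these bounds show that $u_i^\tau\in\D^{1,p_i}_0(\R^N)$.

Finally, for odd $k$,
$$u_1^\tau(R_k)/u_1^{\tau'}(R_k)\approx e^{(\tau-\tau')z_k},\qquad|z_k|\to\infty.$$
Different parameters therefore give different solutions.\qed

\medskip
Corollary \ref{energy} follows at once from Lemma \ref{typelemma} and Theorems \ref{main}--\ref{sharp}.

\subsection{Coupling through the gradient}
\noindent\emph{Proof of Theorem \ref{cross}.}
For a continuous density $0<\mu\leq Ce^{-|x|}$, let $G_p\mu$ be the unique solution in $\D^{1,p}_0(\R^N)$ of $-\Delta_pu=\mu$. It is of class $C^1$ and, by (F1), comparable to $(1+|x|)^{-\kappa}$, where $\kappa:=(N-p)/(p-1)$. Define $G_q$ likewise, and put $\kappa':=(N-q)/(q-1)$.

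Let $\psi_r$ be a standard radial mollifier supported in $\overline B_r$, and let $x_0$ be a unit vector. For $0<\rho\leq r\leq1/8$ set
\begin{align*}
\mu&:=\psi_r(\cdot+x_0)+\psi_\rho+e^{-|x|^2},&u&:=G_p\mu,&\tilde u&:=G_p(\mu+r^{p-N}\psi_\rho),\\
\nu&:=\psi_r(\cdot-x_0)+\psi_r(\cdot+x_0)+re^{-|x|^2},&v&:=G_q\nu,&\tilde v&:=G_q\big((\tilde u/u)^\beta\nu\big).
\end{align*}
By comparison, $1\leq\tilde u/u\leq Cr^{-\kappa}$ in $\R^N$. By (F1), uniformly in $r$ and $\rho$,
$$u\approx1,\;\;\tilde u\approx r^{-\kappa}\;\mbox{ on }B(x_0,r),\qquad u\approx\tilde u\approx r^{-\kappa}\;\mbox{ on }B(-x_0,r).$$
Hence $V:=r^{\kappa\beta/(q-1)}\tilde v$ solves $-\Delta_qV=\nu_1+\nu_2+\nu_3$, where $\nu_1$ is a mass of order $1$ in $B(x_0,r)$, $\nu_2$ is a mass of order $r^{\kappa\beta}$ in $B(-x_0,r)$, and $0\leq\nu_3\leq Cre^{-|x|^2}$.
\vskip2pt
\noindent\emph{Claim.} For some $r$ there is $c>0$ such that $|\nabla V|\geq c$ in $B_{1/4}$ for all $\rho\leq r$.
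\vskip2pt
\noindent Otherwise, we could find $r_n\to0$, $\rho_n\leq r_n$, and $y_n\in B_{1/4}$ with $\nabla V_n(y_n)\to0$. Use (F1) and the interior $C^{1,\alpha}$ estimates \cite{DB}. A subsequence of $\{V_n\}$ converges in $C^1_{\rm loc}(\R^N\setminus\{\pm x_0\})$ to a $q$-harmonic function $V_\infty\approx|x-x_0|^{-\kappa'}$. The singularity at $-x_0$ is removable, because $V_\infty$ is bounded near it and $q<N$. By Kichenassamy and V\'eron \cite[Section 2]{KV}, a $q$-harmonic function in $\R^N\setminus\{x_0\}$ that is comparable to $|x-x_0|^{-\kappa'}$ is a multiple of it. So $\nabla V_\infty$ has no zeros, a contradiction.
\vskip2pt
Fix such an $r$. The function $v$ is even and independent of $\rho$, whence $\nabla v(0)=0$. By the claim, for small $\rho$ we have
$$\omega:=|\nabla\tilde v|^\delta-|\nabla v|^\delta>r^{p-N}|\nabla v|^\delta\quad\mbox{in }\overline B_\rho.$$
Define $b:=r^{p-N}\psi_\rho/\omega$ in $\overline B_\rho$, $b:=0$ elsewhere, and
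$$a_1:=\mu-b|\nabla v|^\delta\geq e^{-|x|^2},\qquad a_2:=\nu u^{-\beta}.$$
These weights have the required properties, and $(u,v)$ solves \eqref{crosssys}. Moreover,
$$-\Delta_p\tilde u=\mu+b\omega=a_1+b|\nabla\tilde v|^\delta,\qquad-\Delta_q\tilde v=a_2\tilde u^\beta.$$
Thus $(\tilde u,\tilde v)$ is a second solution.\qed

\begin{rmk}
Two matters are not settled here. First, we only treat $\theta<1$. This restriction cannot simply be dropped: if $\theta=1$ and $\beta_1\beta_2>0$, then system \eqref{power} is invariant under a one-parameter group of rescalings $(u_1,u_2)\mapsto(\lambda_1u_1,\lambda_2u_2)$. Second, while $a_i$ is unrestricted at infinity, the convection coefficient $b_i$ has to satisfy \eqref{bdecay}. We do not know whether Corollary \ref{source} remains true under the sole condition $b_i\leq Ca_i$.
\end{rmk}

\end{document}
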